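\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}[1]{\boldsymbol{#1}}
\newcommand{\V}{\mathbf{V}^{\varepsilon}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\dx}{\mathrm{d}x}

\begin{document}

\title{A Short Proof of the Existence Theorem for Polyconvex Nonlinearly Elastic Shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Anicic's existence theorem for hyperelastic shells whose stored energy function is polyconvex, coercive and orientation-preserving. The hypotheses are unchanged. One convexity argument, applied before the weak limit of an infimizing sequence is known to be a surface, gives both nondegeneracy and lower semicontinuity. The normal, the area element and the mean and Gaussian curvatures of the limit are then read off from one identity, the formula for the area vector of parallel surfaces.
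\end{abstract}

\noindent 49J45, 74K25, 74B20

\section{Introduction}
\label{Introduction}

Thickening a surface along its normal produces a shell. If the shell is treated as a three-dimensional hyperelastic solid, its equilibria can be sought by minimizing the energy. Ball \cite{Ball77} showed that a minimizer exists when the stored energy function is polyconvex, is coercive, and blows up as the local volume ratio tends to zero.

For thin shells one prefers models posed on the midsurface, and these arise in two ways. Some are $\Gamma$-limits of three-dimensional elasticity, such as the membrane model of Le Dret \& Raoult \cite{LeDretRaoult96} and the flexural model of Friesecke, James, Mora \& M\"uller \cite{FJMM03}. For these, minimizers come with the derivation. Others rest on a kinematic assumption, and existence needs its own proof (Ciarlet, Gogu \& Mardare \cite{CGM13}, Ciarlet \& Mardare \cite{CiarletMardare18}, Mardare \cite{Mardare19}, Giang \cite{Giang25}).

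Under the Kirchhoff-Love assumption, Anicic \cite{Anicic18} obtained an analogue of Ball's theorem for energies that depend on the mean and Gaussian curvatures. Her proof extracts six weak limits in addition to those of the deformation and its normal. It identifies the normal from three separate relations, identifies the curvature terms with a bilinear bracket, and passes to the limit in four inequalities. It then excludes degeneracy by contradiction and proves lower semicontinuity in a further step. Anicic \cite{Anicic19} treats a related model of Koiter's type, and Ghiba, Giang \& Ureche \cite{GGU26} use her compactness results and strategy for models derived from the Ciarlet-Geymonat energy. Healey \& Nair \cite{HealeyNair22} work under different hypotheses and impose the Kirchhoff-Love assumption as a constraint on a director. They too treat nondegeneracy, semicontinuity and the normal by separate arguments.

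In Sect.~\ref{Existence}, we prove the theorem of \cite{Anicic18} by taking convexity first and geometry last. We write the orientation-preserving condition as a \emph{linear} inequality, which survives convex combinations, so that the argument for lower semicontinuity also gives nondegeneracy. With nondegeneracy in hand, all the identifications follow from passing to the limit in the formula for parallel surfaces. We need no vector-valued auxiliary limits, no bracket and no separate study of the normal, and we never have to handle the curvatures of a possibly degenerate surface. In Sect.~\ref{Energy}, we comment on the hypotheses on the stored energy function.

The tools are classical, and only their arrangement is claimed here. The weak continuity of Jacobians and the joint use of the lemmas of Mazur and Fatou are as in Ball \cite{Ball77} and Ciarlet \cite[Chap.~7]{Ciarlet88}. The formula for parallel surfaces goes back to Steiner. Its scalar form motivates the admissible set in \cite{Anicic18}, and its three coefficients are the bracket identities used there.

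\section{Notations}
\label{Notations}

Greek indices take the values $1,2$ and are summed when repeated. We write $\cdot$ and $\wedge$ for the inner and vector products of $\R^3$, $\mathbb{M}^{3\times2}$ for the real $3\times 2$ matrices, and $|\cdot|$ for the Euclidean and Frobenius norms. The norms of $L^p$ and $W^{1,p}$ are $\|\cdot\|_p$ and $\|\cdot\|_{1,p}$, and $\rightharpoonup$ means weak convergence.

Throughout, $\omega\subset\R^2$ is a domain, that is, a bounded connected open set with Lipschitz boundary, and $\gamma_0$ is a non-empty relatively open subset of $\partial\omega$. Besides Fatou's lemma, we use the following textbook facts (see \cite{Brezis11,Ciarlet88}), in which $2\leqslant p<\infty$.
\begin{itemize}
\item The trace $W^{1,p}(\omega)\to L^p(\gamma_0)$ is continuous, and the Poincar\'e inequality $\|f\|_{1,p}\leqslant C(\|\nabla f\|_p+\|f\|_{L^p(\gamma_0)})$ holds.
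\item The imbedding $W^{1,p}(\omega)\subset L^r(\omega)$ is compact for $1\leqslant r<\infty$ (Rellich).
\item In a normed space, the weak limit of a sequence is a strong limit of finite convex combinations of its terms (Mazur).
\item A real-valued convex function on an open convex subset of $\R^d$ is continuous.
\end{itemize}
Finally, for $f,h\in W^{1,2}(\omega)$,
\begin{equation}
\partial_1f\,\partial_2h-\partial_2f\,\partial_1h
=\partial_1(f\,\partial_2h)-\partial_2(f\,\partial_1h)
\quad\text{in }\mathcal{D}'(\omega).
\label{div}
\end{equation}
This is the product rule for smooth functions, and it extends by density.

\section{An existence theorem}
\label{Existence}

We begin with the setting of \cite{Anicic18}. The shell has thickness $2\varepsilon>0$, and its reference midsurface is parametrized by $\bd{\varphi}:\omega\to\R^3$, with unit normal $\bd{a}_3$. For a deformation $\bd{\psi}:\omega\to\R^3$ of the midsurface, let
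\[
a(\bd{\psi}):=|\partial_1\bd{\psi}\wedge\partial_2\bd{\psi}|^2
\quad\text{and, where }a(\bd{\psi})\neq0,\quad
\bd{a}_3(\bd{\psi}):=\frac{\partial_1\bd{\psi}\wedge\partial_2\bd{\psi}}{\sqrt{a(\bd{\psi})}}.
\]
Let $(a^{\alpha\beta})$ be the inverse of $(\partial_\alpha\bd{\psi}\cdot\partial_\beta\bd{\psi})$, and put $b_{\alpha\beta}:=-\partial_\alpha\bd{\psi}\cdot\partial_\beta\bd{a}_3(\bd{\psi})$ and $b_\alpha^\beta:=b_{\alpha\rho}a^{\rho\beta}$. The matrix $(b_\alpha^\beta)$ has trace $2H(\bd{\psi})$ and determinant $K(\bd{\psi})$, and its eigenvalues are the principal curvatures $1/R_\alpha(\bd{\psi})$. The energy depends on
\[
\bd{v}(\bd{\psi}):=\big(1,\varepsilon H(\bd{\psi}),\varepsilon^2K(\bd{\psi})\big)\sqrt{a(\bd{\psi})},
\qquad
\bd{T}(\bd{\psi}):=\big(\nabla\bd{\psi},\nabla\bd{a}_3(\bd{\psi}),\bd{v}(\bd{\psi})\big).
\]
For $t\in\R$ and $\bd{v}=(v_0,v_1,v_2)\in\R^3$, put
\[
P_t(\bd{v}):=v_0-2tv_1+t^2v_2,
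\]
which is linear in $\bd{v}$. We shall use the open convex sets
\[
\N:=\{\bd{v}\in\R^3;\ v_0>|v_1|,\ v_0+v_2>2|v_1|\},
\qquad
\M:=(\mathbb{M}^{3\times2})^2\times\N.
\]
The second inequality defining $\N$ says that $P_t(\bd{v})>0$ for $t=\pm1$.

\begin{theorem}[Anicic \cite{Anicic18}]
\label{main}
Let $\varepsilon>0$, $p\geqslant2$ and $q>1$. Let $\V$ be the set of all $\bd{\psi}\in W^{1,p}(\omega;\R^3)$ such that
\begin{gather*}
a(\bd{\psi})\neq0\text{ a.e.},\qquad
\sqrt{a(\bd{\psi})}\in L^q(\omega),\qquad
\bd{a}_3(\bd{\psi})\in W^{1,p}(\omega;\R^3),\\
\max_\alpha|\varepsilon/R_\alpha(\bd{\psi})|<1\text{ a.e.},\qquad
\bd{\psi}=\bd{\varphi}\text{ and }\bd{a}_3(\bd{\psi})=\bd{a}_3\text{ on }\gamma_0.
\end{gather*}
For $\bd{\psi}\in\V$, let
\[
I(\bd{\psi}):=\int_\omega W(x,\bd{\psi})\,\dx-L(\bd{\psi},\bd{a}_3(\bd{\psi})),
\]
where $L$ is a continuous linear form on $(W^{1,p}(\omega;\R^3))^2$ and $W$ satisfies:

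\textnormal{(a)} Polyconvexity: $W(x,\bd{\psi})=\mathbb{W}(x,\bd{T}(\bd{\psi})(x))$, where $\mathbb{W}(x,\cdot):\M\to\R$ is convex for almost all $x\in\omega$.

\textnormal{(b)} Measurability: $\mathbb{W}(\cdot,\bd{T})$ is measurable for each $\bd{T}\in\M$.

\textnormal{(c)} Coerciveness: For some $C_1>0$ and $C_2\in\R$, all $\bd{\psi}\in\V$ and almost all $x\in\omega$,
\[
W(x,\bd{\psi})\geqslant C_1\{|\nabla\bd{\psi}|^p+|\nabla\bd{a}_3(\bd{\psi})|^p+a(\bd{\psi})^{q/2}\}+C_2.
\]

\textnormal{(d)} Orientation-preserving condition: For $t=\pm1$ and almost all $x\in\omega$,
\[
W(x,\bd{\psi})\to+\infty\quad\text{as}\quad P_t(\bd{v}(\bd{\psi})(x))\to0^+,\quad\bd{\psi}\in\V.
\]

If $\inf_{\V}I<+\infty$, then $I$ attains its infimum on $\V$.
\end{theorem}

The limit in (d) has its usual meaning at the point $x$. Section~\ref{Energy} shows that the proof also covers a weaker reading.

\begin{proof}
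(i) \emph{Let $\bd{\psi}\in W^{1,2}(\omega;\R^3)$ satisfy $a(\bd{\psi})\neq0$ a.e.\ and $\bd{n}:=\bd{a}_3(\bd{\psi})\in W^{1,2}(\omega;\R^3)$. Then, almost everywhere,}
\begin{gather}
\partial_1(\bd{\psi}+t\varepsilon\bd{n})\wedge\partial_2(\bd{\psi}+t\varepsilon\bd{n})
=P_t(\bd{v}(\bd{\psi}))\,\bd{n}\quad\text{for all }t\in\R,
\label{parallel}\\
\max_\alpha|\varepsilon/R_\alpha(\bd{\psi})|<1\iff\bd{v}(\bd{\psi})\in\N.
\label{cone}
\end{gather}

Summing (\ref{div}) over $(f,h)=(n_i,\psi_i)$ and using $\bd{n}\cdot\partial_\alpha\bd{\psi}=0$ gives $b_{12}=b_{21}$, so the principal curvatures are real. Since $|\bd{n}|=1$, the vectors $\partial_\alpha\bd{n}$ are tangent, and so $\partial_\alpha\bd{n}=-b_\alpha^\beta\partial_\beta\bd{\psi}$. The left-hand side of (\ref{parallel}) is therefore $\det(\delta_\alpha^\beta-t\varepsilon b_\alpha^\beta)\sqrt{a(\bd{\psi})}\,\bd{n}$, which is the right-hand side.

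For $t=\pm1$ and $\bd{v}=\bd{v}(\bd{\psi})$, the two real numbers $1-t\varepsilon/R_\alpha(\bd{\psi})$ have sum $2(v_0-tv_1)/v_0$ and product $P_t(\bd{v})/v_0$. Both are positive exactly when their sum and product are, which proves (\ref{cone}).
\medskip

(ii) \emph{We extract a weakly convergent infimizing sequence.}

Subtracting a constant from $W$, we may take $C_2=0$. By (a) and (b), $\mathbb{W}$ is a Carath\'eodory function, so by (\ref{cone}) and (c) the integrand of $I$ is defined, measurable and nonnegative. The boundary conditions and the Poincar\'e inequality give
\[
|L(\bd{\psi},\bd{a}_3(\bd{\psi}))|\leqslant C\big(1+\|\nabla\bd{\psi}\|_p+\|\nabla\bd{a}_3(\bd{\psi})\|_p\big)\quad\text{on }\V.
\]
Let $(\bd{\eta}^k)$ be an infimizing sequence, and put $\bd{n}^k:=\bd{a}_3(\bd{\eta}^k)$ and $\bd{v}^k:=\bd{v}(\bd{\eta}^k)$. By (c), $\inf I$ is finite, $(\bd{\eta}^k,\bd{n}^k)$ is bounded in $W^{1,p}$, and $v_0^k$ is bounded in $L^q$. The bound on the curvatures gives $|v_1^k|,|v_2^k|\leqslant v_0^k$. Hence, along a subsequence,
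\[
(\bd{\eta}^k,\bd{n}^k)\rightharpoonup(\bd{\eta},\bd{n})\text{ in }W^{1,p},
\qquad
\bd{v}^k\rightharpoonup\bd{v}\text{ in }L^q.
\]
The first convergence is strong in every $L^r$ with $r<\infty$, so $|\bd{n}|=1$ a.e. By continuity of the trace, $\bd{\eta}=\bd{\varphi}$ and $\bd{n}=\bd{a}_3$ on $\gamma_0$. Moreover,
\[
\bd{T}^k:=\bd{T}(\bd{\eta}^k)\rightharpoonup\bd{T}:=(\nabla\bd{\eta},\nabla\bd{n},\bd{v})\text{ in }L^1,
\]
and the functions $w^k(x):=W(x,\bd{\eta}^k)\geqslant0$ satisfy
\[
\int_\omega w^k\,\dx\to\ell:=\inf I+L(\bd{\eta},\bd{n}).
\]

(iii) \emph{There is a function $g\geqslant0$ with $\int_\omega g\,\dx\leqslant\ell$ such that, almost everywhere, $\bd{v}(x)\in\N$ and $\mathbb{W}(x,\bd{T}(x))\leqslant g(x)$.}

By Mazur's lemma, for each $m$ there is a finite convex combination $\overline{\bd{T}}{}^m$ of the $\bd{T}^k$, $k\geqslant m$, with $\|\overline{\bd{T}}{}^m-\bd{T}\|_1\leqslant2^{-m}$. Then $\overline{\bd{T}}{}^m\to\bd{T}$ a.e. Form $\overline{\bd{v}}{}^m$ and $\overline{w}{}^m$ with the same weights, and let $g:=\liminf_m\overline{w}{}^m$. Fatou's lemma gives $\int_\omega g\,\dx\leqslant\ell$, so $g$ is finite a.e.

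Fix a point $x$ outside the countably many exceptional null sets, and evaluate all functions at $x$. Let $t=\pm1$. By (d), there is $\delta>0$ such that $w^k\geqslant g+1$ whenever $P_t(\bd{v}^k)<\delta$. With $\lambda:=(g+1)/\delta$, it follows that
\begin{equation}
w^k+\lambda P_t(\bd{v}^k)\geqslant g+1\quad\text{for all }k,
\label{linear}
\end{equation}
because both terms on the left are nonnegative and one of them is at least $g+1$. This inequality is linear in $(w^k,\bd{v}^k)$, so it also holds for $(\overline{w}{}^m,\overline{\bd{v}}{}^m)$. Taking the lower limit gives $g+\lambda P_t(\bd{v})\geqslant g+1$, and thus $P_t(\bd{v})>0$.

The linear inequality $v_2^k\leqslant v_0^k$ passes to the limit in the same way. Hence $2|v_1|<v_0+v_2\leqslant2v_0$, that is, $\bd{v}\in\N$. So $\bd{T}$ lies in the open set $\M$, on which $\mathbb{W}(x,\cdot)$ is continuous and convex, and
\[
\mathbb{W}(x,\bd{T})=\lim_{m\to\infty}\mathbb{W}(x,\overline{\bd{T}}{}^m)\leqslant\liminf_{m\to\infty}\overline{w}{}^m=g.
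\]

(iv) \emph{The limit $\bd{\eta}$ belongs to $\V$ and minimizes $I$.}

Let $t\in\{-1,0,1\}$. We write (\ref{parallel}) for $\bd{\eta}^k$ and let $k\to\infty$ in $\mathcal{D}'(\omega)$. Each component of the left-hand side has the form (\ref{div}), where $f$ and $h$ are components of $\bd{\eta}^k+t\varepsilon\bd{n}^k$. It passes to the limit because $f$ converges strongly and $\nabla h$ weakly in $L^2$. On the right-hand side, $P_t(\bd{v}^k)$ converges weakly in $L^q$ and $\bd{n}^k$ strongly in $L^{q/(q-1)}$. Therefore
\begin{equation}
\partial_1(\bd{\eta}+t\varepsilon\bd{n})\wedge\partial_2(\bd{\eta}+t\varepsilon\bd{n})=P_t(\bd{v})\,\bd{n}\quad\text{a.e. in }\omega.
\label{limit}
\end{equation}

For $t=0$ this reads $\partial_1\bd{\eta}\wedge\partial_2\bd{\eta}=v_0\bd{n}$, where $|\bd{n}|=1$ and, by (iii), $v_0>0$. Hence $a(\bd{\eta})\neq0$ a.e., $\sqrt{a(\bd{\eta})}=v_0\in L^q$ and $\bd{a}_3(\bd{\eta})=\bd{n}\in W^{1,p}$. Part (i) now applies to $\bd{\eta}$. Comparing (\ref{parallel}) with (\ref{limit}), we see that the quadratic polynomials $t\mapsto P_t(\bd{v}(\bd{\eta}))$ and $t\mapsto P_t(\bd{v})$ agree at three points, so $\bd{v}(\bd{\eta})=\bd{v}\in\N$ a.e.

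By (\ref{cone}) and the boundary conditions found in (ii), $\bd{\eta}\in\V$. Since $\bd{T}(\bd{\eta})=\bd{T}$, part (iii) gives
\[
I(\bd{\eta})\leqslant\int_\omega g\,\dx-L(\bd{\eta},\bd{n})\leqslant\ell-L(\bd{\eta},\bd{n})=\inf I.\qedhere
\]
\end{proof}

\section{Stored energy functions and the conditions (c) and (d)}
\label{Energy}

The proof uses (c) and (d) only at the deformations $\bd{\eta}^k$, and never at convex combinations of the $\bd{T}^k$. This matters because these conditions do not control $\mathbb{W}$ on all of $\M$. For example, consider the convex function
\[
\mathbb{W}(\bd{A},\bd{B},\bd{v}):=|\bd{A}|^p+|\bd{B}|^p+v_0^q-v_2+\frac{1}{v_0-2|v_1|+v_2}.
\]
It satisfies (a)--(d), since $v_2\leqslant v_0$ for admissible deformations. Yet it is unbounded from below on $\M$, and it stays bounded near the boundary point $(\bd{0},\bd{0},(1,1,2))$. Its extension by $+\infty$ outside $\M$ is thus neither bounded from below nor lower semicontinuous.

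Finally, the exceptional set in (d) may be allowed to depend on the sequence along which the limit is taken. Assume only that, for $t=\pm1$ and each sequence $(\bd{\psi}^k)$ in $\V$, we have $W(x,\bd{\psi}^k)\to+\infty$ at almost every $x$ where $P_t(\bd{v}(\bd{\psi}^k)(x))\to0$. Theorem~\ref{main} still holds, with (\ref{linear}) replaced by the following form of Ball's argument, on which \cite{Anicic18} also relies.

The positive functions $P_t(\bd{v}^k)$ converge weakly to $P_t(\bd{v})$. Hence $P_t(\bd{v})\geqslant0$ a.e., and they tend to $0$ in $L^1(Z_t)$, where $Z_t:=\{P_t(\bd{v})=0\}$. Choose the subsequence in (ii) so that they tend to $0$ a.e.\ on $Z_t$, for $t=\pm1$. Then $w^k\to+\infty$, and so $g=+\infty$, a.e.\ on $Z_t$. Since $g$ is integrable, $P_t(\bd{v})>0$ a.e. The rest of the proof is unchanged.

\begin{thebibliography}{99}

\bibitem{Anicic18}
S. Anicic, Polyconvexity and existence theorem for nonlinearly elastic shells, \emph{J. Elasticity} 132 (2018), 161--173; arXiv:1701.02330.

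\bibitem{Anicic19}
S. Anicic, Existence theorem for a first-order Koiter nonlinear shell model, \emph{Discrete Contin. Dyn. Syst. Ser. S} 12 (2019), 1535--1545.

\bibitem{Ball77}
J. M. Ball, Convexity conditions and existence theorems in nonlinear elasticity, \emph{Arch. Rational Mech. Anal.} 63 (1977), 337--403.

\bibitem{Brezis11}
H. Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

\bibitem{Ciarlet88}
P. G. Ciarlet, \emph{Mathematical Elasticity, Vol. I: Three-Dimensional Elasticity}, North-Holland, 1988.

\bibitem{CGM13}
P. G. Ciarlet, R. Gogu and C. Mardare, Orientation-preserving condition and polyconvexity on a surface: application to nonlinear shell theory, \emph{J. Math. Pures Appl.} 99 (2013), 705--725.

\bibitem{CiarletMardare18}
P. G. Ciarlet and C. Mardare, An existence theorem for a two-dimensional nonlinear shell model of Koiter's type, \emph{Math. Models Methods Appl. Sci.} 28 (2018), 2833--2861.

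\bibitem{FJMM03}
G. Friesecke, R. D. James, M. G. Mora and S. M\"uller, Derivation of nonlinear bending theory for shells from three-dimensional nonlinear elasticity by Gamma-convergence, \emph{C. R. Math. Acad. Sci. Paris} 336 (2003), 697--702.

\bibitem{GGU26}
I.-D. Ghiba, T. H. Giang and C. Ureche, Nonlinear Kirchhoff-Love shell models derived from the Ciarlet-Geymonat energy: modelling and existence of minimizers, arXiv:2603.18164 (2026).

\bibitem{Giang25}
T. H. Giang, An existence result for a mathematical model of Koiter's type, \emph{Commun. Math. Anal. Appl.} 4 (2025), 17--47.

\bibitem{HealeyNair22}
T. J. Healey and G. G. Nair, Energy minimizing configurations for single-director Cosserat shells, arXiv:2208.09051 (2022).

\bibitem{LeDretRaoult96}
H. Le Dret and A. Raoult, The membrane shell model in nonlinear elasticity: a variational asymptotic derivation, \emph{J. Nonlinear Sci.} 6 (1996), 59--84.

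\bibitem{Mardare19}
C. Mardare, Nonlinear shell models of Kirchhoff-Love type: existence theorem and comparison with Koiter's model, \emph{Acta Math. Appl. Sin. Engl. Ser.} 35 (2019), 3--27.

\end{thebibliography}

\end{document}
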